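\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.\ }

\title[Area-minimizing hypersurfaces and Euclidean volume growth]
{A sharp existence theorem for area-minimizing hypersurfaces in manifolds
with Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete manifold of dimension $n\ge4$ with nonnegative Ricci
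curvature contains an area-minimizing hypersurface if $\ric\le\Lambda r^{-2}$
at infinity, with $\Lambda<(n-3)^2/4$, and its asymptotic volume ratio is close
to $1$. We then show that for $4\le n\le7$ the constant is sharp, even among
positively curved metrics on $\R^n$ which are uniformly close to the flat one.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, noncompact $n$-dimensional manifold with
$\ric\ge0$, let $p\in M$ and $r=d(p,\cdot)$. The \emph{asymptotic volume ratio}
of $M$ is
\[
\sigma_M=\lim_{s\to\infty}\frac{\operatorname{Vol}B(p,s)}{\omega_ns^n}\in[0,1],
\]
where $\omega_n$ is the volume of the Euclidean unit ball, and $M$ has
\emph{Euclidean volume growth} if $\sigma_M>0$. By an \emph{area-minimizing
hypersurface} we mean the nonempty boundary of a set $E\subset M$ whose perimeter
cannot be decreased by a compactly supported modification.

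Positive Ricci curvature works against such hypersurfaces, and most known results
concern their nonexistence. There are none if $n=3$ and $\ric>0$, by Schoen and
Yau \cite{SY}. Anderson \cite{A1} proved that there are none in simply connected
manifolds with nonnegative sectional curvature and small diameter growth, and Ding
\cite{D} obtained a result of this type for $\ric\ge0$; see also \cite{CuM}.
For manifolds with Euclidean volume growth and quadratic curvature decay, Ding,
Jost and Xin \cite{DJX} found the borderline constant
\[
\gamma^2,\qquad \gamma=\frac{n-3}2,
\]
which is the best constant in Hardy's inequality on $\R^{n-1}$. They proved that
there are no area-minimizing hypersurfaces if the non-radial Ricci curvature is at
least $\kappa r^{-2}$ at infinity, with $\kappa>\gamma^2$.

Below the borderline, \cite{DJX} gives examples, modelled on spherical cones, in
which area-minimizing hypersurfaces do exist (see also Morgan \cite{Mo}, and
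\cite{CLS} for stable examples). General existence theorems are available on
asymptotically flat manifolds, by Eichmair and Koerber \cite{EK} and He, Shi and
Yu \cite{HSY1}, \cite{HSY2}, but the only such manifold with $\ric\ge0$ is $\R^n$.
This leaves the following existence problem. Does an \emph{upper} Ricci bound below
the borderline, together with large volume growth, produce an area-minimizing
hypersurface when there is no symmetry? And is large volume growth alone enough?

In this paper we answer the first question affirmatively for all $n\ge4$, and the
second negatively for $4\le n\le7$. To state the results we set $k=n-1$ and
\[
\Lambda_M=\limsup_{x\to\infty}\ r(x)^2\max_{|e|=1}\ric_x(e,e),\qquad
\Theta(E)=\limsup_{s\to\infty}\frac{P(E;B(p,s))}{\omega_ks^k},
\]
where $P$ denotes perimeter. By Allard's theorem \cite{Al} and the monotonicity
formula we can fix $\delta=\delta(n)>0$ so that hyperplanes are the only
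area-minimizing hypersurfaces of $\R^n$ with $\Theta\le1+\delta$. When $n\le7$
they are the only ones altogether \cite{Si}.

\begin{theorem}\label{main1}
Let $n\ge4$ and $0\le\Lambda<(n-3)^2/4$. There is $\e=\e(n,\Lambda)>0$ such that
every complete, connected, noncompact $n$-manifold $M$ with
\[
\ric\ge0,\qquad \Lambda_M\le\Lambda,\qquad \sigma_M\ge1-\e
\]
contains an area-minimizing hypersurface $\p E$, with $\Theta(E)\le1+\delta$.
\end{theorem}

The hypotheses involve only Ricci curvature and volume. We assume no bound on the
sectional curvature, no upper Ricci bound on compact sets, and neither uniqueness
of the tangent cone at infinity nor a rate of convergence to it. To our knowledge
this is the first existence theorem of this kind. Some volume condition is
necessary, even when $\ric=0$ (see Remark \ref{EH}).

The next theorem shows that the curvature condition cannot be relaxed.

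\begin{theorem}\label{main2}
Let $n\ge4$, $\Lambda>(n-3)^2/4$ and $\e\in(0,1)$. There is a complete smooth
metric $g$ on $M=\R^n$, with positive sectional curvature and
$|{\rm Rm}|=O(r^{-2})$, such that
\[
(1-\e)g_{\R^n}\le g\le(1+\e)g_{\R^n},\qquad \Lambda_M\le\Lambda,\qquad
\sigma_M\ge1-\e,
\]
and with the following property. If $4\le n\le7$, then $M$ contains no
area-minimizing hypersurface. If $n\ge8$, then $M$ contains none with
$\Theta\le1+\delta$.
\end{theorem}

Thus the constant in Theorem \ref{main1}, as that theorem is stated, is sharp in
every dimension. For $4\le n\le7$, no lower bound on $\sigma_M$ short of
$\sigma_M=1$ guarantees an area-minimizing hypersurface. The obstruction is
different from those of \cite{A1}, \cite{D}, \cite{DJX}. Our examples are
asymptotic to a smooth, almost flat cone, and other positively curved manifolds
asymptotic to the same cone do contain area-minimizing hypersurfaces (Remark
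\ref{samecone}). We do not decide the case $\Lambda=(n-3)^2/4$, nor whether
hypersurfaces of higher density can also be excluded when $n\ge8$. The constant
$\e(n,\Lambda)$ is obtained by compactness and is not explicit.

We now describe the proofs. The natural way to produce a minimizer is to solve
Plateau problems on large spheres, and the difficulty is that the solutions may
drift to infinity. We slide the boundary across the sphere. If no solution comes
near $p$, then the solutions jump over $p$, so that one boundary spans two different
minimizers. We rule this out by comparing the distance between them with a Hardy
supersolution. The role of the radius is played by the function $b$ of Colding and
Minicozzi \cite{CM}, a power of the Green function. The estimates needed for this
argument are derived in Section \ref{est}, and Theorem \ref{main1} is proved in
Section \ref{exist}.

For Theorem \ref{main2}, proved in Section \ref{sharp}, we start from a cone over a
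bumpy metric \cite{W}, in which only finitely many minimizing cones have to be
considered. Along each of them, on a sparse sequence of annuli, we insert thin
ridges where the normal Ricci curvature exceeds the Hardy constant. The ridges make
these cones unstable, but a minimizer could conceivably bend around them. To show
that it cannot, we magnify it at the scale of the ridges and arrive at a stable
solution of a semilinear equation, which is excluded by a symmetry argument.

\section{Background notation}

A set $E$ of locally finite perimeter is \emph{minimizing} in an open set $U$ if
$P(E;W)\le P(F;W)$ whenever $E\triangle F\Subset W\Subset U$. Inclusions between
such sets are meant up to null sets, and $\p E$ is the support of the perimeter
measure. We call $E$ \emph{trivial} if $\p E=\emptyset$. The boundary of a minimizing
set is a smooth stable minimal hypersurface off a closed set of dimension at most
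$n-8$.

Fix $\alpha\in(0,1)$. Let $g_j$ be smooth metrics on an open set $U$, converging in
$C^{1,\alpha}_{\rm loc}$ to a smooth metric $g$, and let $E_j$ be minimizing for
$g_j$. We will use the following standard facts (see \cite{S1}, \cite{Ma}, \cite{DS};
the $C^2$ convergence in (M2) comes from Schauder estimates).

\begin{itemize}
\item[(M1)] A subsequence of $E_j$ converges in $L^1_{\rm loc}$ to a set $E$ which is
minimizing for $g$. The perimeter measures converge weakly, and $\p E_j\to\p E$
locally in the Hausdorff sense.
\item[(M2)] Near a regular point of $\p E$, and for large $j$, the sets $\p E_j$ are
smooth graphs over $\p E$ which converge to it in $C^2$.
\item[(M3)] A set which is minimizing in $\R^n\setminus\{0\}$ is minimizing in $\R^n$.
\end{itemize}

Next, let $\Omega\Subset U$ be a connected open set with smooth connected boundary,
and let $E$ be minimizing in $U$. Comparing $E$ with $E\cup\Omega$ and
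$E\setminus\Omega$ we get
\begin{equation}\label{comp}
P(E;\Omega)\le P(\Omega),\qquad\qquad
\p E\cap\p\Omega=\emptyset\ \Longrightarrow\ \Omega\subset E\ \text{ or }\
\Omega\cap E=\emptyset.
\end{equation}
In particular, if $\p E$ meets $\Omega$, then it meets $\p\Omega$.

If $\ric\ge0$ and $\sigma_M>0$, let $G$ be the minimal positive Green function of
$-\Delta$, and set
\[
b=\big(n(n-2)\omega_n\sigma_M\,G(p,\cdot)\big)^{\frac1{2-n}},\qquad b(p)=0,\qquad
\Omega_s=\{b<s\}.
\]
The function $b$ scales like a distance, and each $\Omega_s$ is connected, by the
maximum principle. By \cite{CM} (see \cite{FMQ} for a version with an explicit rate)
\begin{equation}\label{br}
b(x)/r(x)\to1\qquad\text{as }x\to\infty.
\end{equation}

We pass to subsequences without changing notation.

\section{Uniform estimates}\label{est}

\subsection{The metric and the Green function at large distances}\label{large}

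Let $(M_j,g_j,p_j)$ be complete $n$-manifolds with $\ric\ge0$, $\sigma_{M_j}\to1$
and $\Lambda_{M_j}<\Lambda_1$, for a fixed $\Lambda_1$. We omit the index $j$ from
$r$, $b$ and $\Omega_s$. By \eqref{br} we can rescale each $g_j$ so that
\begin{equation}\label{norm}
|b/r-1|\le1/j,\qquad \ric\le\Lambda_1b^{-2}g_j\qquad
\text{on }\{r\ge1\}\cup\{b\ge1\}.
\end{equation}

\begin{lemma}\label{conv}
Let $\lambda_j\to\infty$. Along a subsequence, $(M_j,\lambda_j^{-2}g_j,p_j)$ converges
to $(\R^n,0)$ in the pointed Gromov--Hausdorff sense. Away from $0$ the convergence
is realized by smooth embeddings $\Phi_j$, defined on an exhaustion of
$\R^n\setminus\{0\}$, such that
\[
\lambda_j^{-2}\Phi_j^*g_j\to g_{\R^n}\ \text{ in }C^{1,\alpha}_{\rm loc},\qquad
\lambda_j^{-1}b\circ\Phi_j\to|y|\ \text{ in }C^2_{\rm loc}.
\]
For each $A>1$ the image of $\Phi_j$ eventually contains
$\{\lambda_j/A\le b\le A\lambda_j\}$.
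\end{lemma}

\begin{proof}
Every ball of $M_j$ has volume ratio at least $\sigma_{M_j}$. The Gromov--Hausdorff
convergence is therefore Colding's theorem on almost maximal volume \cite{C}. By
\eqref{norm}, the rescaled Ricci curvatures are uniformly bounded on each annulus.
A two-sided Ricci bound and almost Euclidean volume ratios give a lower bound for the
$C^{1,\alpha'}$ harmonic radius, for any $\alpha'<1$ \cite[Thm.~3.2]{A2}. This yields
the maps $\Phi_j$. The harmonic functions $(b/\lambda_j)^{2-n}$ converge locally
uniformly to $|y|^{2-n}$ by \eqref{norm}, hence in $C^2_{\rm loc}$ by Schauder
estimates.
\end{proof}

It follows that there is $A\ge1$ such that, for all large $j$ and all $s\ge A$,
\begin{equation}\label{level}
\{b=s\}\text{ is a smooth connected hypersurface of area at most }2n\omega_ns^k.
\end{equation}
Indeed, a sequence of exceptions with $j\to\infty$ and $s\to\infty$ would contradict
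Lemma \ref{conv} with $\lambda_j=s$. Replacing $g_j$ by $A^{-2}g_j$ preserves
\eqref{norm}, so we may assume that \eqref{level} holds for all $s\ge1$. Thus
\eqref{comp} applies to every $\Omega_s$ with $s\ge1$.

Suppose now that $E_j$ is minimizing in $\Omega_{R_j}$, that $\lambda_j\to\infty$, and
that $R_j/\lambda_j\to R\in(0,\infty]$. By Lemma \ref{conv}, (M1) and (M3), a
subsequence of $\Phi_j^{-1}(E_j)$ converges to a set $E$, minimizing in the Euclidean
ball $B_R$. We call $E$ a \emph{limit at scale $\lambda_j$}. By \eqref{comp} and
\eqref{level} no perimeter concentrates at the origin. Hence, for $0<s<R$,
\begin{equation}\label{mass}
P(E;B_s)\le\liminf_j\frac{P(E_j;\Omega_{s\lambda_j})}{\lambda_j^k}\le
\limsup_j\frac{P(E_j;\Omega_{s\lambda_j})}{\lambda_j^k}\le P(E;\overline B_s).
\end{equation}

\subsection{The gap between two minimal graphs}

In coordinates, the equation for the difference of two minimal graphs contains second
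derivatives of the metric, which we do not control. The point of the next lemma is
that only the Ricci curvature matters.

\begin{lemma}\label{gap}
Let $B\subset\R^k$ be a ball centered at $0$. Let $g_j$ be smooth metrics on
$B\times(-a,a)$ with $0\le\ric_{g_j}\le\kappa g_j$, converging in $C^1$ to the
Euclidean metric. Let $u_j^\pm$ be smooth functions with $g_j$-minimal graphs, such
that $u_j^\pm\to0$ in $C^2(B)$. Suppose that $w_j=u_j^+-u_j^-$ satisfies
$w_j(0)\ne0$ and $|w_j|\le C|w_j(0)|$. Then a subsequence of $|w_j|/|w_j(0)|$ converges
locally uniformly to a function $v$ with $\Delta v\ge-\kappa v$ in the sense of
distributions.
\end{lemma}

\begin{proof}
We drop the index $j$. For $t\in[0,1]$ parametrize the graph of $u^-+tw$ by $B$. Let
$h_t$, $\nu_t$, $A_t$ and $H_t=\dv\nu_t$ be its metric, upward unit normal, second
fundamental form and mean curvature. Write $\p_n=m_t\nu_t+Y_t$, with $Y_t$ tangent to
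the graph. As $j\to\infty$ we have, uniformly in $t$,
\[
h_t\to g_{\R^k},\quad m_t\to1,\quad Y_t\to0\quad\text{in }C^1,\qquad
A_t\to0\quad\text{in }C^0.
\]
The variation field is $w\p_n$, so that
\[
-\p_tH_t=\Delta_{h_t}(m_tw)+\big(\ric(\nu_t,\nu_t)+|A_t|^2\big)m_tw-wY_t^i\p_iH_t.
\]
We write the last product as $\p_i(wY_t^iH_t)-H_t\p_i(wY^i_t)$ and integrate in $t$.
Since $H_0=H_1=0$ we obtain
\[
\p_i\big(a^{il}\p_lw+X^iw\big)+Z^i\p_iw+Qw=0,
\]
where $a^{il}\to\delta^{il}$ and $X,Z\to0$ uniformly, and
$-o(1)\le Q\le\kappa+o(1)$. By the Caccioppoli inequality and the De Giorgi--Nash
estimate \cite[Thm.~8.24]{GT}, a subsequence of $w_j/w_j(0)$ converges locally
uniformly, and weakly in $H^1_{\rm loc}$, to a solution of
$\Delta w_\infty+Q_\infty w_\infty=0$, with $0\le Q_\infty\le\kappa$. Kato's inequality
gives the conclusion for $v=|w_\infty|$.
\end{proof}

\section{Proof of Theorem \ref{main1}: existence}\label{exist}

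Suppose that the theorem is false, and fix $\Lambda_1\in(\Lambda,\gamma^2)$. Then there
are manifolds $M_j$ as in Section \ref{large}, none of which contains an area-minimizing
hypersurface with $\Theta\le1+\delta$.

For each $j$ we can choose $R_j\ge j^2$ with the following property: if $E$ is
minimizing in $\Omega_{R_j}\subset M_j$ and
\begin{equation}\label{dens}
P(E;\Omega_s)\le(1+\delta)\omega_ks^k\qquad\text{for }j\le s\le R_j/2,
\end{equation}
then
\begin{equation}\label{avoid}
\p E\cap\Omega_j=\emptyset.
\end{equation}
Otherwise, letting the outer radius tend to infinity with $j$ fixed, (M1) and \eqref{br}
would give a nontrivial minimizing set in $M_j$ with $\Theta\le1+\delta$.

\step{The Plateau problems}
Apply Lemma \ref{conv} with $\lambda_j=R_j$, and put $\beta=b/R_j$ and
$z=y_n\circ\Phi_j^{-1}$. For $|\tau|\le\frac14$ let $\mathcal P_j(\tau)$ be the family
of sets of least perimeter in $\{\beta<2\}$ among those which coincide with $\{z<\tau\}$
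on $\{1\le\beta<2\}$. This family is nonempty, and its members are minimizing in
$\Omega_{R_j}$. For large fixed $j$, the exterior perimeter and the trace on
$\{\beta=1\}$ of the data depend continuously on $\tau$. Hence, if $\tau_i\to\tau$, any
sequence of sets in $\mathcal P_j(\tau_i)$ subconverges to a member of
$\mathcal P_j(\tau)$.

We claim that
\begin{equation}\label{half}
\tau_j\to\tau,\ \ E_j\in\mathcal P_j(\tau_j)\quad\Longrightarrow\quad
E_j\to H_\tau:=\{y_n<\tau\}\ \text{ at scale }R_j.
\end{equation}
Indeed, compare $E_j$ with $\{z<\tau_j\}\cap\{\beta>a\}$, let $j\to\infty$, and then let
$a\to0$. Any limit $E$ satisfies $P(E;B_2)\le P(H_\tau;B_2)$ and agrees with $H_\tau$
outside $B_1$. Since $\p H_\tau$ is calibrated by a constant vector, $E=H_\tau$.

\step{The density bound}
We show that for large $j$ every $E\in\mathcal P_j(\tau)$, $|\tau|\le\frac14$, satisfies
\eqref{dens}. If not, there are such sets $E_j$, and radii $s_j\in[j,R_j/2]$, for which
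the inequality in \eqref{dens} fails at $s_j$ and holds for $2s_j\le s\le R_j/2$. Let $E$
be a limit at scale $s_j$. If $s_j/R_j$ stays away from $0$, then $E$ is part of a
half-space, by \eqref{half}. If $s_j/R_j\to0$, then $E$ is minimizing in $\R^n$ and
$\Theta(E)\le1+\delta$ by \eqref{mass}, so $E$ is a half-space or is trivial. In all cases
$P(E;\overline B_1)\le\omega_k$. By \eqref{mass}, this contradicts the choice of $s_j$.

Hence all these sets satisfy \eqref{dens} and \eqref{avoid}. Moreover,
\begin{equation}\label{flat}
\begin{gathered}
\text{if }\lambda_j\ge j\text{ and }\lambda_j/R_j\to0,\\
\text{then their limits at scale }\lambda_j\text{ are half-spaces or are trivial.}
\end{gathered}
\end{equation}

\step{Two solutions with the same boundary}
Let $I_j^+$ be the set of $\tau$ for which some member of $\mathcal P_j(\tau)$ contains
$\Omega_j$, and let $I_j^-$ be the set of $\tau$ for which some member is disjoint from
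$\Omega_j$. These sets are closed, and by \eqref{avoid} they cover $[-\frac14,\frac14]$.

Suppose that $\tau_j\to\tau>0$ and $E_j\in\mathcal P_j(\tau_j)$. By \eqref{half} and (M1),
for large $j$ the set $E_j$ contains a neighborhood of $\{\beta=\tau/2\}$. By
\eqref{comp} it then contains $\Omega_j$. The symmetric statement holds for $\tau<0$.
Therefore $\pm\frac14\in I_j^\pm$ for large $j$, so there is $\tau_j\in I_j^+\cap I_j^-$,
and necessarily $\tau_j\to0$.

Choose $E_j^\pm\in\mathcal P_j(\tau_j)$ with $\Omega_j\subset E_j^+\setminus E_j^-$, and
let $S_j^\pm=\p E_j^\pm\cap\Omega_{R_j}$. From now on lengths are measured in the metric
$R_j^{-2}g_j$.

\step{Behavior at the boundary}
There are $\eta_j\to0$ such that, in the region $\frac12<\beta<1$,
\begin{equation}\label{wedge}
\{z-\tau_j<-\eta_j(1-\beta^2)\}\subset E_j^\pm\subset\{z-\tau_j<\eta_j(1-\beta^2)\}.
\end{equation}
To see this, let $E=E_j^\pm$ and $f=z-\tau_j-\eta_j(1-\beta^2)$. On
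$\{\frac14\le\beta\le2\}$ we have $\nabla^2z\to0$, while $\nabla^2\beta^2$ approaches twice
the metric. If $\eta_j\to0$ slowly enough, then $f$ is strictly convex there, so the field
$X=\nabla f/|\nabla f|$ has positive divergence. By \eqref{half} and (M1) we can also
arrange that $E$ misses a neighborhood of $\{f\ge0\}\cap\{\beta=\frac12\}$.

Let $W=E\cap\{f>0\}\cap\{\frac12<\beta<1\}$. The exterior data have zero trace on
$\{f>0\}\cap\{\beta=1\}$. The divergence theorem on $W$ therefore gives
\[
P(E\setminus W;\{\beta<2\})\le P(E;\{\beta<2\})-\int_W\dv X.
\]
So $W$ is null, which is the second inclusion in \eqref{wedge}. The first is obtained in
the same way from the complement of $E$.

We also note that $S_j^+\ne S_j^-$. Otherwise the characteristic function of
$E_j^+\triangle E_j^-$ would be locally constant off the singular set, which does not
disconnect $\Omega_{R_j}$. But this function equals $1$ on $\Omega_j$, and it vanishes on an
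open set by \eqref{wedge}. The rest of the proof is symmetric in the two solutions, so we may
assume that $S_j^-\not\subset S_j^+$. Define
\[
D=\dist(\cdot,S_j^+),\qquad \varphi=\beta^{-\gamma}(1-\beta^2)^{1/2}.
\]
By \eqref{wedge}, a point of $S_j^-$ with $\beta>\frac12$ lies on an arc, in its own level set
of $\beta$, which has length at most $C\eta_j(1-\beta)$ and joins the interior of $E_j^+$ to
the interior of its complement. Thus $D\le C\eta_j(1-\beta)$ at such points. It follows that
$D/\varphi$ attains a positive maximum on $S_j^-$, at a point $x_j$:
\begin{equation}\label{max}
\frac{D(x)}{D(x_j)}\le\frac{\varphi(x)}{\varphi(x_j)},\qquad x\in S_j^-.
\end{equation}

\step{Blow-up at the maximum point}
We may assume that $\beta(x_j)\to\beta_0\in[0,1]$. Let $\ell_j=\beta(x_j)(1-\beta(x_j))$. We
claim that, after magnification by $\ell_j^{-1}$ and in suitable coordinates centered at
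$x_j$, the metrics converge in $C^{1,\alpha}(B_{1/2})$ to the Euclidean one, and the sets
$E_j^\pm$ converge to half-spaces bounded by the same hyperplane $\Pi\ni0$.

If $0<\beta_0<1$ this follows from \eqref{half}, and if $\beta_0=1$ it follows from
\eqref{wedge}. Let $\beta_0=0$, and put $d_j=\max\{\beta(x_j),D(x_j)\}$. Then $d_j\to0$, by
\eqref{half} with $\tau=0$, and $R_jd_j\ge j$, by \eqref{avoid}. Take limits at scale
$R_jd_j$. By \eqref{comp}, $S_j^-$ meets $\{\beta=s\}$ for $\beta(x_j)\le s<1$, and $S_j^+$
meets $\{\beta=s\}$ for $3d_j\le s<1$. So both limits are nontrivial, and by \eqref{flat} their
boundaries are hyperplanes $\Pi^\pm$. From \eqref{max} we get
\[
\dist(y,\Pi^+)\le|y|^{-\gamma}\qquad\text{for }y\in\Pi^-,\ |y|\ge2,
\]
and hence $\Pi^+=\Pi^-$. The limit of $x_j$ lies on this hyperplane. This is clear if the limit
is not the origin; if it is the origin, then $\Pi^-$ meets every sphere centered there.
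Therefore $D(x_j)/d_j\to0$. So $d_j=\beta(x_j)$ for large $j$, and $\ell_j/d_j\to1$, which
proves the claim.

\step{Conclusion}
In these coordinates $\varphi/\varphi(x_j)$ converges uniformly near $0$ to a smooth function.
Let $\varphi_0$ be its restriction to $\Pi$, so that $\varphi_0(0)=1$. We check that
\begin{equation}\label{super}
\Delta_\Pi\varphi_0(0)<-\Lambda_1(1-\beta_0)^2.
\end{equation}
If $\beta_0=0$, then $\varphi_0=|y-o|^{-\gamma}$ for some $o\in\R^n$ with $|o|=1$. Let $o'$ be
the projection of $o$ on $\Pi$. Since $k-2=2\gamma$,
\[
\Delta_\Pi\varphi_0(0)=-\gamma\big(k-(\gamma+2)|o'|^2\big)\le-\gamma^2.
\]
If $0<\beta_0<1$, then $\varphi_0$ is obtained from the radial function
$\phi(s)=s^{-\gamma}(1-s^2)^{1/2}$ on $\R^k$ by normalizing, and by rescaling about a point with
$s=\beta_0$ so that $\beta_0(1-\beta_0)$ becomes the unit length. Here
\[
\frac{\Delta\phi}\phi=-\frac{\gamma^2}{s^2}-\frac1{1-s^2}-\frac1{(1-s^2)^2}.
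\]
If $\beta_0=1$, then $\varphi_0=(1-y\cdot e)^{1/2}$ for a unit vector $e\in\Pi$, and
$\Delta_\Pi\varphi_0(0)=-\frac14$. Since $\Lambda_1<\gamma^2$, \eqref{super} holds in all three
cases.

By \eqref{norm}, the Ricci curvature of the magnified metric is at most
$\Lambda_1\ell_j^2/\beta^2$. By \eqref{super} we can therefore find $\kappa>0$, and a fixed small
neighborhood of $0$, on which
\[
0\le\ric\le\kappa\quad\text{for large }j,\qquad \Delta_\Pi\varphi_0<-\kappa\varphi_0.
\]
By (M2), the hypersurfaces $S_j^\pm$ are there the graphs of functions $u_j^\pm\to0$ in $C^2$,
over a ball of $\Pi$. The slopes tend to $0$, so along $S_j^-$ we have
$D/\ell_j=(1+o(1))|u_j^+-u_j^-|$. Thus \eqref{max} and Lemma \ref{gap} give a continuous function
$v$ with
\[
v\le\varphi_0,\qquad v(0)=\varphi_0(0),\qquad \Delta_\Pi v\ge-\kappa v.
\]
Then $\Delta_\Pi(\varphi_0-v)\le\Delta_\Pi\varphi_0+\kappa\varphi_0<0$, although $\varphi_0-v$ has a
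minimum at $0$. This contradiction proves Theorem \ref{main1}. \qed

\begin{rk}\label{EH}
The Eguchi--Hanson space is Ricci flat and asymptotic to $\R^4/\{\pm1\}$, and it contains no
area-minimizing hypersurface. Indeed, by \eqref{comp} a blow-down would be nontrivial. It would
lift to a set $E=-E$ in $\R^4$, minimizing among symmetric competitors. The inequality
$P(F\cap-F)+P(F\cup-F)\le2P(F)$, on balls centered at $0$, shows that $E$ would be minimizing.
So $E$ would be a half-space, and no half-space is symmetric.
\end{rk}

\section{Proof of Theorem \ref{main2}: sharpness}\label{sharp}

Fix $\Lambda_2\in(\gamma^2,\Lambda)$. Since $\gamma^2$ is the best Hardy constant of $\R^k$, there
are $T>0$, a function $c\in C_c^\infty((-T,T))$ with $0\le c\le\Lambda_2$, and
$f_0\in C_c^\infty(\R^k\setminus\{0\})$, such that
\begin{equation}\label{hardy}
\int_{\R^k}|\nabla f_0|^2<\int_{\R^k}\frac{c(\log|x|)}{|x|^2}\,f_0^2.
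\end{equation}
The profile of the ridges will be $\Psi(s)=\sqrt{1+s^2}-1$. It satisfies
\[
0\le\Psi(s)\le|s|,\qquad|\Psi'(s)|\le\min\{1,|s|\},\qquad0<\Psi''(s)\le\Psi''(0)=1.
\]

\subsection{The model equation}

The following lemma rests on the classical device of testing stability with angular
derivatives (see for example \cite{AB}).

\begin{lemma}\label{model}
Let $k\ge3$ and let $N\in C^\infty(\R)$ with $N(0)=0$. Let $V\not\equiv0$ be a smooth function on
$\R^k$ with $|V|\le C|x|$ and
\[
\Delta V+|x|^{-1}c(\log|x|)\,N(V/|x|)=0.
\]
Put $Q=|x|^{-2}c(\log|x|)N'(V/|x|)$, and suppose that $\int|\nabla f|^2\ge\int Qf^2$ for all
$f\in C_c^\infty(\R^k\setminus\{0\})$. Then $V=a\cdot x+O(1)$ at infinity, for a vector $a$ with
$a\cdot\nabla V(0)>0$.
\end{lemma}

\begin{proof}
The function $V$ is harmonic near $0$ and near infinity. At infinity it has an expansion
\[
V=a\cdot x+a_0+a_1|x|^{2-k}+O(|x|^{1-k}),
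\]
which can be differentiated. Points have zero capacity, so the stability inequality holds on
$C_c^\infty(\R^k)$. By \cite[Thm.~1]{FS}, the equation $\Delta Z+QZ=0$ has a positive solution $Z_0$
on $\R^k$. Since $Z_0$ is harmonic near infinity, $Z_0\ge C^{-1}|x|^{2-k}$ there. For any other
solution $Z$ we have $\dv\big(Z_0^2\nabla(Z/Z_0)\big)=0$, so the maximum principle and Hopf's lemma
apply to $Z/Z_0$.

If $A$ is skew-symmetric, then $Z_A=Ax\cdot\nabla V$ is a solution. If moreover $Aa=0$, then
$Z_A/Z_0\to0$ at infinity, and so $Z_A\equiv0$.

If $a$ were $0$, then $V$ would be radial. It would vanish near the origin, and hence everywhere, by
uniqueness for ordinary differential equations. So we may assume that $a=|a|e_1\ne0$. Then $V$ is
invariant under the rotations which fix $e_1$, and since $k\ge3$ it is even in $x_2$. The solution
\[
Z=x_2\p_1V-x_1\p_2V=|a|x_2+O(|x|^{1-k})
\]
vanishes on $\{x_2=0\}$, and $\liminf Z/Z_0\ge0$ at infinity in $\{x_2>0\}$. Thus $Z>0$ in this
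half-space, and Hopf's lemma gives $0<\p_2Z(0)=\p_1V(0)$.
\end{proof}

\subsection{Choice of the cone}

For a metric $h$ on $\Sp^k$ let $g_C=d\rho^2+\rho^2h$ on $(0,\infty)\times\Sp^k$, and write
$t=\log\rho$. Consider the nontrivial dilation invariant sets which are minimizing for $g_C$; if
$n\ge8$, consider only those with $\Theta\le1+\delta$. Let $\mathcal G(h)$ be the collection of the
links $\Gamma\subset\Sp^k$ of their boundaries.

Suppose that $h_i$ tends smoothly to the round metric and that $\Gamma_i\in\mathcal G(h_i)$. By
(M1), (M3) and the choice of $\delta$, the corresponding sets subconverge to a half-space. By (M2) and
elliptic regularity, $\Gamma_i$ then converges smoothly to an equator. Hence for $h$ near the round
metric $\mathcal G(h)$ consists of smooth embedded minimal hypersurfaces close to equators. By (M1)
and (M2) it is compact in the smooth topology.

For $\Gamma\in\mathcal G(h)$ put
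\[
q=|A_\Gamma|^2+\ric_h(\nu,\nu),\qquad J=\Delta_\Gamma+q,\qquad L=\p_t^2+k\p_t+J.
\]
We call $\Gamma$ \emph{nondegenerate} if $\ker J=0$. For a round equator the eigenvalues of $-J$ are
$1-k,\ 0,\ k+1,\dots$, and the kernel consists of the linear functions. So for $h$ near the round metric
all eigenvalues $\lambda$ of $-J$ exceed $-k^2/4$ by a definite amount. The component of a solution of
$Lv=0$ along a $\lambda$-eigenfunction is a combination of $e^{\mu^+t}$ and $e^{\mu^-t}$, where
\begin{equation}\label{mu}
\mu^\pm=-\frac k2\pm\sqrt{\frac{k^2}4+\lambda}.
\end{equation}
Note that $\mu^-<0$, and that $\mu^+$ has the sign of $\lambda$.

\begin{lemma}\label{liouville}
If $h$ is close enough to the round metric in $C^\infty$, and $\Gamma\in\mathcal G(h)$ is nondegenerate,
then there is no bounded function $v$ on $\R\times\Gamma$ such that
\begin{equation}\label{eq}
Lv+c(t)\Psi'(v)=0
\end{equation}
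and such that, for all $f\in C_c^\infty(\R\times\Gamma)$,
\begin{equation}\label{stab}
\int_{\R\times\Gamma}e^{(k-2)t}\Big(|\nabla f|^2-\big(q-(k-1)+c(t)\Psi''(v)\big)f^2\Big)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are such $h_i,\Gamma_i,v_i$, with $h_i$ tending to the round metric. Identify
$\Gamma_i$ with $\Sp^{k-1}$, so that $J_i\to\Delta+k-1$. By \eqref{hardy} and \eqref{stab}, we have
$v_i\not\equiv0$ for large $i$.

Since $v_i$ is bounded and no exponent in \eqref{mu} vanishes, the expansion of $v_i$ contains only
positive exponents for $t\le-T$, and only negative exponents for $t\ge T$. In particular
$m_i=\sup_{|t|\le T+1}|v_i|$ is positive. Let $w_i=v_i/m_i$. Since $|\Psi'(s)|\le|s|$, interior estimates
bound $w_i$ and $\p_tw_i$ at $t=\pm T$. The expansions then bound $\|w_i(t,\cdot)\|_{L^2}$ uniformly in
$t$ and $i$, because $\mu^+-\mu^-$ is bounded below. So the $w_i$ are uniformly bounded, and they
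subconverge in $C^1_{\rm loc}$ to a bounded function $w\not\equiv0$.

We may assume that $m_i\to m\in[0,\infty]$. Let $N(s)=s(1+m^2s^2)^{-1/2}$ if $m<\infty$, and $N=0$ if
$m=\infty$. Then
\[
w_{tt}+kw_t+\Delta_{\Sp^{k-1}}w+(k-1)w+c(t)N(w)=0.
\]
The function $V(e^t\theta)=e^tw(t,\theta)$ has a removable singularity at $0$, and it satisfies the
hypotheses of Lemma \ref{model}. Indeed, its stability is the limit of \eqref{stab} if $m<\infty$, and is
trivial if $m=\infty$. Hence $a\cdot\nabla V(0)>0$.

Now let $\pi_i$ be the orthogonal projection of $L^2(\Gamma_i)$ onto the eigenspaces with $|\lambda|<1$.
These projections converge to the projection $\pi$ onto the linear functions, and the corresponding
eigenvalues tend to $0$. The function $\pi_iw_i(-T,\cdot)$ has components only along eigenvalues
$\lambda>0$. Along these eigenvalues only the exponent $\mu^-$ occurs for $t\ge T$, and $\mu^-\to-k$. So the
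components of $\pi_i(w_i+k^{-1}\p_tw_i)(T,\cdot)$ along them tend to $0$. In the limit, the two functions
\[
\pi w(-T,\cdot)=\nabla V(0)\cdot\theta,\qquad \pi(w+k^{-1}w_t)(T,\cdot)=a\cdot\theta
\]
are orthogonal. Thus $a\cdot\nabla V(0)=0$, a contradiction.
\end{proof}

By White's theorem \cite{W}, for a $C^\infty$-dense set of metrics $h$, called \emph{bumpy}, every closed
embedded minimal hypersurface is nondegenerate. Nondegenerate minimal hypersurfaces are isolated. So for
bumpy $h$ near the round metric, the compact set $\mathcal G(h)$ is finite.

\subsection{Construction of the metric}

For small $a>0$ define
\[
\psi(s)=\int_0^s\Big(1+\frac a{\log^2(e+x^2)}\Big)dx,\qquad h_a=(1+a)^{-2}g_{\Sp^k}.
\]
For any $h$, each sectional curvature of $ds^2+\psi^2h$ is a convex combination of $-\psi''/\psi$ and a
value of $(\sec_h-\psi'^2)/\psi^2$. The function $\psi$ is odd, with $\psi'(0)=1+a$, $\psi'''(0)<0$, and
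$\psi''<0$ on $(0,\infty)$. Hence $ds^2+\psi^2h_a$ is a smooth metric of positive curvature on $\R^n$.

Choose a bumpy $h$ very close to $h_a$. Let $g_0=ds^2+\psi^2h(s)$, where $h(s)$ passes from $h_a$ to $h$
on $1\le s\le2$ by means of a fixed cutoff. Then $g_0$ still has positive curvature, and
\begin{equation}\label{sec0}
\psi^2\sec_{g_0}\ge C^{-1}(\log s)^{-3}\qquad\text{for large }s.
\end{equation}
We take $a$ so small, and $h$ so close to $h_a$, that Lemma \ref{liouville} applies, that
$\ric_h\le(k-1+\Lambda-\Lambda_2)h$, that $\operatorname{Vol}(h)\ge(1-\e)n\omega_n$, and that
$(1-\frac\e2)g_{\R^n}\le g_0\le(1+\frac\e2)g_{\R^n}$.

For $s\ge2$ define $t$ by $dt=ds/\psi$ and $t-\log s\to0$ at infinity. This is possible because
$\psi/s=1+O(\log^{-2}s)$. With $\rho=e^t$ we have
\[
g_0=e^{2F_0(t)}g_C,\qquad F_0\to0,\qquad F_0'=\psi'-1=O(t^{-2}),\qquad F_0''\to0.
\]

Let $\Gamma_j$ be a sequence in $\mathcal G(h)$ in which every element occurs infinitely often. (If
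$\mathcal G(h)$ is empty we take $g=g_0$ below.) Let $z_j$ be the signed $h$-distance from $\Gamma_j$. Fix a
cutoff $0\le\chi\le1$, equal to $1$ near $0$, whose support is so small that every $z_j$ is smooth on a
neighborhood of the support of $\chi(z_j)$. Define
\begin{equation}\label{ridge}
t_j=2^j,\qquad\e_j=t_j^{-4},\qquad
F_j=-\frac{\e_j^2}k\,c(t-t_j)\,\chi(z_j)\,\Psi\Big(\frac{z_j}{\e_j}\Big),
\end{equation}
and, for a large $j_0$,
\[
g=\exp\Big(2\sum_{j\ge j_0}F_j\Big)g_0.
\]
The supports of the $F_j$ are disjoint. In the metric $dt^2+h$ we have
\[
|F_j|+|dF_j|\le C\e_j,\qquad\nabla^2F_j=-\frac{c_j}k\,dz_j\otimes dz_j+O(\e_j),
\]
where $c_j=c(t-t_j)\chi(z_j)\Psi''(z_j/\e_j)$ takes values in $[0,\Lambda_2]$. Let $e_1,e_2$ be
$g_0$-orthonormal, and let $\mathbf n$ be the $g_0$-unit vector in the direction of $\nabla z_j$. On the
support of $F_j$ the formula for a conformal change gives
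\begin{equation}\label{sec}
\psi^2e^{2F_j}\sec_g(e_1,e_2)=\psi^2\sec_{g_0}(e_1,e_2)
+\frac{c_j}k\big(\langle e_1,\mathbf n\rangle^2+\langle e_2,\mathbf n\rangle^2\big)+O(\e_j).
\end{equation}
Since $\e_j=o(t_j^{-3})$, it follows from \eqref{sec0} that $\sec_g>0$ if $j_0$ is large. Also
$|{\rm Rm}|=O(r^{-2})$. Summing \eqref{sec} over $e_2$ we obtain, for unit vectors $e$ and as $j\to\infty$,
\begin{equation}\label{ric}
\rho^2\ric_g(e,e)=\rho^2\ric_{g_C}(e,e)+\frac{c_j}k\big(1+(k-1)\langle e,\mathbf n\rangle^2\big)+o(1).
\end{equation}
The same formula holds between the ridges, with $c_j=0$. The first term on the right is at most
$\Lambda-\Lambda_2$, the second is at most $\Lambda_2$, and $r/\rho\to1$. Hence $\Lambda_M\le\Lambda$. Finally
$\sigma_M=\operatorname{Vol}(h)/(n\omega_n)\ge1-\e$, and the required bounds between $g$ and $g_{\R^n}$ hold
for large $j_0$.

\subsection{Nonexistence}

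Suppose that $E$ is a nontrivial minimizing set for $g$, with $\Theta(E)\le1+\delta$ if $n\ge8$. Near infinity
write $g=e^{2F}g_C$, where $F=F_0+\sum_{j\ge j_0}F_j$. Let $\eta(t)$ be the maximum of $|dF|$ on
$\{t\}\times\Sp^k$, in the metric $dt^2+h$. Then
\begin{equation}\label{sum}
\sum_{m\ge m_0}\ \sup_{[m,m+1]}\eta<\infty.
\end{equation}
Moreover $F\to0$ in $C^1$, and $F$ is bounded in $C^2$. So the blow-downs of $g$ converge to $g_C$ in
$C^{1,\alpha}_{\rm loc}$. By \eqref{comp}, $\p E$ meets every large sphere $\{\rho=R\}$, and its area measure
$\mu$ satisfies $\mu(\{\rho\le R\})\le CR^k$.

\step{Convergence to a single cone}
Let $\xi$ be a smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\xi'<0$ on $(1,2)$.
Let $\xi_0(\rho)$ be a cutoff which vanishes on a large compact set and equals $1$ near infinity. Put
\[
I(R)=R^{-k}\int\xi_0(\rho)\,\xi(\rho/R)\,d\mu.
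\]
In terms of $g_C$, stationarity reads $\int\big(\dv_{\p E}X+kX(F)\big)d\mu=0$. We take
$X=\xi_0(\rho)\xi(\rho/R)\rho\p_\rho$ and use $\nabla(\rho\p_\rho)={\rm Id}$. For large $R$ this gives
\[
RI'(R)=R^{-k}\int\frac\rho R\,\Big|\xi'\Big(\frac\rho R\Big)\Big|\,|\nabla^\perp\rho|^2d\mu
+O\Big(R^{-k}+R^{-k}\int_{\rho\le2R}\xi_0\,\eta\,d\mu\Big).
\]
By \eqref{sum}, the error is integrable at infinity with respect to $dR/R$. Since $I$ is bounded, it has a limit.
So for every blow-down of $E$ the corresponding quantity, with $\xi_0=1$, is constant in $R$. The same identity,
now without error term, shows that $\nabla^\perp\rho=0$ on the boundary of the blow-down.

Hence every blow-down is a nontrivial minimizing cone, whose link belongs to $\mathcal G(h)$. The set of
blow-downs is connected in $L^1_{\rm loc}$ and finite, so it has exactly one element. Let $\Gamma$ be its link. By
(M2), for large $t$ the hypersurface $\p E$ is a graph $z=u(t,\theta)$, $\theta\in\Gamma$, in the Fermi coordinates
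of $\Gamma$, and $u\to0$ in $C^2$ as $t\to\infty$.

\step{The height of the graph at a ridge}
From now on $j$ runs through the indices with $\Gamma_j=\Gamma$. For large $j$, the only ridge over the interval
$W_j=[\frac34t_j,\frac54t_j]$ is the $j$-th one. Since $g=e^{2(F+t)}(dt^2+h)$, the minimal surface equation is
$H+k\,\p_\nu(F+t)=0$, with $H$ and $\nu$ computed in $dt^2+h$. The hypersurface $\R\times\Gamma$ is minimal for this
product metric, and the linearization of $H$ there is $-(\p_t^2+J)$. Using \eqref{ridge}, we obtain on
$W_j\times\Gamma$
\begin{equation}\label{ueq}
Lu+\e_j\,c(t-t_j)\Psi'(u/\e_j)=o(1)\big(|u|+|\nabla u|+|\nabla^2u|\big)\qquad\text{as }j\to\infty.
\end{equation}
The second term is at most $\Lambda_2\min\{\e_j,|u|\}$ in absolute value. So for every $1<m<\infty$, interior
estimates bound the $W^{2,m}$ norm of $u$ on a unit cylinder by a constant times the supremum of $|u|$ on the doubled
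cylinder, uniformly in $j$.

Since $\Gamma$ is nondegenerate, we can fix $\vartheta>0$ smaller than the absolute values of all the exponents
\eqref{mu}. Let $U(t)=\max_\Gamma|u(t,\cdot)|$. We claim that
\begin{equation}\label{height}
K_j:=\max_{t\in W_j}U(t)e^{-\vartheta|t-t_j|}\le C\e_j.
\end{equation}
The argument is a version of Simon's growth lemma \cite{S2}. Suppose that $K_j/\e_j\to\infty$ along a subsequence, and
let the maximum be attained at $\tau_j$. Since $U\le1$, we have $e^{\vartheta|\tau_j-t_j|}\le\e_j^{-1}=t_j^4$ for large
$j$. So the distance from $\tau_j$ to the endpoints of $W_j$ tends to infinity. The functions
$u(\tau_j+t,\theta)/U(\tau_j)$ are bounded by $e^{\vartheta|t|}$, and $\e_j/U(\tau_j)\to0$. By \eqref{ueq} they
subconverge in $C^1_{\rm loc}$ to a nonzero solution of $Lv=0$ on $\R\times\Gamma$ with $|v|\le e^{\vartheta|t|}$. By the
choice of $\vartheta$ there is no such solution, and \eqref{height} follows.

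\step{Conclusion}
By \eqref{ueq} and \eqref{height}, the functions $u(t_j+t,\theta)/\e_j$ subconverge in $C^1_{\rm loc}$ to a solution $v$
of \eqref{eq} with $|v|\le Ce^{\vartheta|t|}$. For $|t|\ge T$ we have $Lv=0$, and only decaying exponentials can occur in
the expansion of $v$. So $v$ is bounded.

On $\p E$ we have the stability inequality
\[
\int|\nabla f|^2\,d\mu\ge\int\big(|A|^2+\ric_g(\nu,\nu)\big)f^2\,d\mu.
\]
We apply it to $f(t-t_j,\theta)$, with $f\in C_c^\infty(\R\times\Gamma)$, and divide by $e^{(k-2)t_j}$. Since $u\to0$ in
$C^2$ and $F\to0$ in $C^1$, we have $\rho^2|A|^2\to|A_\Gamma|^2$ and $\langle\nu,\mathbf n\rangle^2\to1$. By \eqref{ric},
after translating $t$ by $t_j$,
\[
\rho^2\ric_g(\nu,\nu)\to\ric_h(\nu,\nu)-(k-1)+c(t)\Psi''(v)
\]
locally uniformly. In the limit we obtain \eqref{stab}. This contradicts Lemma \ref{liouville}, and Theorem \ref{main2} is
proved. \qed

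\begin{rk}\label{samecone}
If $a$ is small and $h$ is close to $h_a$, then $g_0$ satisfies the hypotheses of Theorem \ref{main1}. The metrics $g_0$ and
$g$ are conformal, they have positive curvature, and they are asymptotic in $C^{1,\alpha}$ to the same cone. For $4\le n\le7$,
the first contains an area-minimizing hypersurface and the second does not.
\end{rk}

\end{document}
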